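# Galileon D-Brane Effective Action in the Linear Dilaton Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an effective action for an unstable D-brane that reproduces the exact conformal field theory description of the exponential rolling tachyon in the linear dilaton background. It consists of the disk partition function and one cubic Galileon term, and it is given in closed form for the bosonic string and the superstring. Its exponential solutions are exactly the marginal ones, and it gives the exact stress tensor and dilaton source at all times. Fluctuations around these solutions are ghost-free and subluminal. We also show that no first-derivative action has the exact stress tensor on these profiles, and that a redefinition of the tachyon cannot rescue the DBI action.

## 1. Introduction

The decay of an unstable D-brane is one of the few time-dependent processes with an exact worldsheet description [1]. In spacetime it is usually modelled by the tachyon DBI action [2],

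$$
S=-\tau_p\int d^{p+1}x\,\sqrt{-g}\,e^{-\Phi}\,U(\phi)\sqrt{1+g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi}\ . \tag{1.1}
$$

For a constant dilaton and a potential of the form $1/\cosh$, this action gives the exact stress tensor of the solution that leaves the top of the potential in the far past [3, 4].

The linear dilaton background $\Phi=V_\mu x^\mu$ is a sharper test. Karczmarek, Liu, Maldacena and Strominger [5] solved the conformal field theory (CFT) with boundary tachyon $T\propto e^{\beta t}$, where $\beta(\beta-V_0)=1$. They found pressureless dust at late times for every $V_0$. Klusoň [6] showed that (1.1) gives neither this mass-shell condition nor this stress tensor, and suggested that couplings to the dilaton gradient were missing.

Later work recovered parts of the CFT result. Nagami [7] found dust solutions of (1.1), but only for $V_0>-1/2$, and their pressure falls as $e^{-(2V_0+1)t}$ instead of $e^{-\beta t}$. In [8] the disk partition function was written covariantly and read as a Lagrangian, but the rolling tachyon did not solve the resulting field equation. The first-derivative actions of [9] have the rolling tachyon as a solution, but with the wrong stress tensor, and higher derivatives were proposed there as a possible cure. To our knowledge no action with both the exact solution and the exact stress tensor has been given.

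We find such an action:

$$
S=-\tau_p\int d^{p+1}x\,\sqrt{-g}\,e^{-\Phi}\Big[B(u,X)+H(u,X)\,\partial u\cdot\partial X\Big],
\qquad u=\ln T,\quad X=-(\partial u)^2 . \tag{1.2}
$$

Here $B$ is the partition function (2.4), which for the bosonic string is the Lagrangian of [8], and $H$ is the integral (2.19). We show the following.

1. The action (1.2) has second-order field equations and reproduces the marginality condition, the stress tensor and the dilaton source exactly. It is the only minimally coupled action linear in second derivatives that does so, given a natural condition at $T=0$.
2. On every rolling solution and at all times, fluctuations have positive kinetic energy and a sound speed with $0<c_s^2<1$.
3. No first-derivative action has the CFT stress tensor on the exponential profiles, however it depends on the dilaton gradient. Without gradient couplings, a match in any other field variable forces $c_s^2<0$ at late times. With both gradient couplings and a derivative-dependent redefinition of $T$, a first-derivative match exists.

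The idea of fixing an action by its marginal solutions is due to Lambert and Sachs [10]. Kutasov and Niarchos [4] combined it with the partition function. The second term of (1.2) is of the cubic Galileon type studied in cosmology [11].

We use the signature $(-,+,\dots,+)$ and take $V_\mu$ along the brane. We put $\sigma=1$ for the bosonic string and $\sigma=2$ for the non-BPS brane of the superstring. We set $\alpha'=1/\sigma$, so that the tachyon has $m^2=-1$ in both cases.

Section 2 collects the CFT results and derives the action. Section 3 treats its fluctuations, and section 4 treats first-derivative actions. Section 5 contains a summary and open problems.

## 2. D-brane effective action

We work in the region $T>0$, $X>0$, with

$$
u=\ln T,\qquad X=-\partial u\cdot\partial u,\qquad Y=\partial u\cdot\partial\Phi . \tag{2.1}
$$

Subscripts $u$ and $X$ denote partial derivatives, and $f(T)$ denotes a function of $(u,X)$ at fixed $X$. On the profile $T=\lambda e^{k\cdot x}$ both $X=-k^2$ and $Y=k\cdot V$ are constant. The profile is marginal when

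$$
X+Y=1 . \tag{2.2}
$$

We call these the *rolling profiles*. In the rest frame $k_\mu=(\beta,\vec 0)$ with $\beta>0$, we have $X=\beta^2$ and $V_0=\beta-1/\beta$. If $V^2>0$, then $\vec V\ne0$ in every frame and a boost gives $V_0$ any value. A single such background therefore contains rolling profiles with every $X>0$.

Define $T_{\mu\nu}=-\frac{2}{\sqrt{-g}}\frac{\delta S}{\delta g^{\mu\nu}}$ and $J=\frac1{\sqrt{-g}}\frac{\delta S}{\delta\Phi}$. The sources read off from the boundary state are

$$
T_{\mu\nu}=-\tau_p e^{-\Phi}\big(B\,\eta_{\mu\nu}+C\,k_\mu k_\nu\big),\qquad J=\tau_pe^{-\Phi}B, \tag{2.3}
$$

$$
B=\int_0^\infty ds\,e^{-s-ws^X},\qquad w=\frac{T^\sigma}{\sigma^X\,\Gamma(1+X)} . \tag{2.4}
$$

For $\sigma=1$ this is the result of section 3 of [5].

For $\sigma=2$ we use the NS one-point function of $N=1$ boundary Liouville theory [12]. With $\omega=\alpha-Q/2$, it is proportional to

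$$
\mu^{-\omega/b}\,\Gamma(b\omega)\,\Gamma(1+\omega/b)\cosh(\pi s_B\omega),\qquad \cosh^2(\pi b s_B/2)\propto\mu_B^2/\mu .
$$

As $\mu\to0$ it becomes $(\mathrm{const}\cdot\mu_B^2)^{-\omega/b}\,\Gamma(\omega/b)\,\Gamma(1+b\omega)$, which is the bosonic expression with $\mu_B$ replaced by $\mu_B^2$. The continuation $b^2=-X$ used in [5] then gives (2.4). The tensor structure (2.3) is unchanged, because the spatial directions remain Neumann. The normalization of $T$ is a convention that may depend on $X$. Ours gives the known result $B=1/(1+T^2/2)$ at $X=1$ [4, 13].

Equations (2.3) and (2.4), with the conservation law $\partial^\mu T_{\mu\nu}=V_\nu J$ of [5], are our CFT input. The conservation law reads

$$
\mathcal D C=B_u,\qquad \mathcal D\equiv1-X+X\partial_u . \tag{2.5}
$$

The kernel of $\mathcal D$ is spanned by $T^{1-1/X}$, which is never $O(T)$ as $T\to0$. On functions that are $O(T)$, the operator therefore has the unique inverse

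$$
(\mathcal D^{-1}f)(T)=\int_0^1dy\;y^{-X}f(y^XT). \tag{2.6}
$$

This formula follows from $\partial_y\big[y^{1-X}f(y^XT)\big]=y^{-X}(\mathcal Df)(y^XT)$.

Let $\kappa=\psi(1+X)+\ln\sigma$, where $\psi$ is the digamma function. Then

$$
B_u=-\sigma w\int_0^\infty ds\,s^Xe^{-s-ws^X},\qquad
B_X=w\int_0^\infty ds\,s^X(\kappa-\ln s)\,e^{-s-ws^X}. \tag{2.7}
$$

Conformal perturbation theory gives $C=O(T)$, so

$$
C=\mathcal D^{-1}B_u<0,\qquad T_{00}=\tau_pe^{-\Phi}E,\qquad E\equiv B-XC>0 . \tag{2.8}
$$

For $\sigma=1$ and $V_0<0$ this is eq. (3.36) of [5]. For $V_0>0$ the integral written there differs from ours by a time-independent term in $T_{00}$. Ours has the late-time behaviour stated in eq. (3.41) of [5].

We will need these functions as $u\to\infty$. Put $\zeta=w^{-1/X}$. Then $B=\zeta\int_0^\infty dv\,e^{-\zeta v-v^X}$, and the integral is smooth and positive down to $\zeta=0$. Hence $B\propto e^{-\sigma u/X}$ at leading order, and

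$$
\partial_u\ln B\to-\frac\sigma X,\qquad \partial_X\ln B=\frac{\sigma u}{X^2}+O(1). \tag{2.9}
$$

Next write (2.8) as

$$
C=-e^{(1-1/X)u}\,c,\qquad c(u,X)=-\frac1X\int_{-\infty}^udv\,e^{(1/X-1)v}B_u(v,X). \tag{2.10}
$$

The integrand and its $X$-derivative decay exponentially at both ends. So $c$ tends exponentially to a limit $c_\infty(X)>0$, and $c_X$ stays bounded. In particular $B$, $B_u$ and $B_X$ are all $O(ue^{-u})\,|C|$, and

$$
\partial_u\ln E\to1-\frac1X,\qquad \partial_X\ln E=\frac{u}{X^2}+O(1). \tag{2.11}
$$

Since $(1-1/X)\beta=V_0$, the energy density becomes independent of time while the pressure decays. This is the tachyon dust.

One further consequence will be used several times:

$$
\mathcal D(C\xi)=B_X-\tfrac12C\quad\Longrightarrow\quad \xi=-\frac{u}{2X}+O(1)\ \ \text{as }u\to\infty . \tag{2.12}
$$

Indeed, the equation says $X\partial_u(c\xi)=-\frac c2-e^{-(1-1/X)u}B_X$, and the right side tends exponentially to $-c_\infty/2$.

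It is instructive to look first at the bosonic string with constant dilaton. A Lagrangian $F(u,X)$ gives (2.3) if $F=B$ and $2F_X=C$ on the profile. For $V=0$ only $X=1$ occurs, where $B=1/(1+T)$ and $C=-T/(1+T)$. Both conditions are met by $F=\sqrt{1+T-TX}/(1+T)$, which is (1.1) in the variable of [4, 6].

With a linear dilaton $X$ varies, so $F=B$ also fixes $F_X=B_X$. At $X=1$ one has $B_X=T\ln(1+T)/(1+T)^2$ [8], which has the opposite sign to $C/2$. We therefore need a term that vanishes on the profiles but contributes to the stress tensor.

Consider the most general Lagrangian that is linear in second derivatives of $T$ and minimally coupled. By minimal coupling we mean that it contains no curvature, and that the dilaton appears only in the prefactor:

$$
S=-\tau_p\int d^{p+1}x\sqrt{-g}\,e^{-\Phi}L,\qquad L=K(u,X)+H(u,X)\,\partial u\cdot\partial X+G(u,X)\,\Box u . \tag{2.13}
$$

After an integration by parts, the last term shifts $K$ and $H$ and leaves $GY$. In the rest frame this gives $T_{0i}=\tau_pe^{-\Phi}G\beta V_i$, while the other terms give $T_{0i}=0$ by (2.15) below. For $V^2>0$, agreement with (2.3) forces $G=0$.

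With $G=0$, the coefficient of $\delta X$ in the variation of the action, after one integration by parts, is

$$
\Lambda=K_X+H_X\,\partial u\cdot\partial X-e^{\Phi}\nabla_\mu\big(e^{-\Phi}H\partial^\mu u\big)=K_X+XH_u+YH-H\Box u . \tag{2.14}
$$

Using $\delta X=-\delta g^{\mu\nu}\partial_\mu u\,\partial_\nu u-2\,\partial u\cdot\partial\delta u$, we obtain the sources

$$
T_{\mu\nu}=-\tau_pe^{-\Phi}\big(Lg_{\mu\nu}+2\Lambda\,\partial_\mu u\,\partial_\nu u-2H\,\partial_{(\mu}u\,\partial_{\nu)}X\big),\qquad J=\tau_pe^{-\Phi}L, \tag{2.15}
$$

and the field equation

$$
\mathcal E\equiv K_u+H_u\,\partial u\cdot\partial X+(\nabla_\mu-\partial_\mu\Phi)\big(2\Lambda\,\partial^\mu u-H\,\partial^\mu X\big)=0 . \tag{2.16}
$$

This equation is of second order. Third derivatives enter only through the combination

$$
-2H\,\partial u\cdot\partial\Box u-H\Box X=2H\big(\nabla_\mu\nabla_\nu u\,\nabla^\mu\nabla^\nu u+R_{\mu\nu}\partial^\mu u\,\partial^\nu u\big),
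$$

in which they cancel.

Now take $T=\lambda e^{k\cdot x}$, not necessarily marginal, and put $\epsilon=X+Y-1$. Then

$$
L=K,\qquad \Lambda=K_X+(\mathcal D+\epsilon)H,\qquad \mathcal E=K_u-2(\mathcal D+\epsilon)\Lambda . \tag{2.17}
$$

We require $H=O(T)$ as $T\to0$, and impose the two conditions of [4] at $\epsilon=0$.

The first condition is that the Lagrangian equal the partition function. This gives $K=B$, and it is equivalent to matching $J$.

The second is that the profile solve the field equation, so that $\mathcal D(2\Lambda)=B_u$. Since $\Lambda=O(T)$, this means $2\Lambda=C$. The stress tensor (2.15) is then exactly (2.3), with no further condition. Solving $2\Lambda=C$ gives

$$
K=B,\qquad \mathcal DH=\tfrac12C-B_X . \tag{2.18}
$$

Thus $H=\frac12\mathcal D^{-2}B_u-\mathcal D^{-1}B_X$. The operator $\mathcal D^{-2}$ is (2.6) with an extra factor $-\ln y$, so (2.7) yields

$$
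\boxed{\;H=w\int_0^1dy\int_0^\infty ds\,(y^{\sigma-1}s)^X\Big[\frac\sigma2\ln y+\ln s-\kappa\Big]\,e^{-s-w(y^\sigma s)^X}\;} \tag{2.19}
$$

For example, at $\sigma=X=1$ we get $H=\dfrac{(1-T)\ln(1+T)-2T}{2(1+T)}$.

It remains to examine non-marginal exponentials. By (2.17) and (2.18),

$$
\mathcal E=2\epsilon\,\big(B_X-C-\epsilon H\big). \tag{2.20}
$$

Applying (2.12) to $\xi=-H/C$ gives $H/C=u/2X+O(1)$, while $B_X/C\to0$. So for $\epsilon\neq0$ the bracket is nonzero at large $u$. We have shown the following.

**Result 1.** *In every linear dilaton background, $T=\lambda e^{k\cdot x}$ with $\lambda>0$ and timelike $k$ solves the field equation of (1.2) if and only if it is marginal. Its stress tensor and dilaton source then equal the CFT expressions (2.3) at all times. In any one background with $V^2>0$, (1.2) is the only action of the form (2.13) with $H=O(T)$ that gives these sources on all rolling profiles.*

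With $k\to ik$, the condition (2.2) reads $k^2+iV\cdot k=1$. The spurious factor of two found in [6] is absent.

The construction works equally for any other $X$-dependent normalization of $T$. In the superstring, for instance, $w=(1+X)T^2/\Gamma(1+X)$ gives $H=O(T^4)$ and $L=1-T^2+(\partial T)^2+O(T^4)$. Below we keep the normalization (2.4).

## 3. Fluctuations around the rolling tachyon

An action fitted to a family of solutions could still have a ghost or a gradient instability on them. We now show that (1.2) has neither. Work in the rest frame, put $u=\beta t+u_0+\pi(x)$, and let $\Delta=\partial_i\partial_i-V_i\partial_i$.

We first collect the terms of the linearized equation (2.16) that contain spatial derivatives. We have $\delta X=2\beta\dot\pi$, and the spatial derivatives in $\delta\Lambda$ appear as $-H\Delta\pi$. On background functions $\beta(\partial_t-V_0)=\mathcal D$. The terms are therefore

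$$
C\Delta\pi+2\beta(\partial_t-V_0)(H\Delta\pi)-2\beta H\Delta\dot\pi=(C+2\mathcal DH)\,\Delta\pi=-2(B_X-C)\,\Delta\pi . \tag{3.1}
$$

The remaining terms can be found from configurations $u(t)$, for which (2.16) becomes

$$
\mathcal E=B_u-2XH_u\,\ddot u-(\partial_t-V_0)\big[\dot u\,(C+2\epsilon H)\big],\qquad \epsilon=\dot u^2-V_0\dot u-1 . \tag{3.2}
$$

The coefficient of $\ddot\pi$ follows by differentiating with respect to $\ddot u$. The coefficients of $\pi$ and $\dot\pi$ follow from (2.20) with $\pi$ linear in $t$, since then $\epsilon=(\beta+1/\beta)\dot\pi$ to first order. The result is

$$
A_t\,\ddot\pi+A_s\Big[\Big(\beta+\frac1\beta\Big)\dot\pi-\Delta\pi\Big]=0, \tag{3.3}
$$

$$
A_s=2(B_X-C),\qquad A_t=-C-2XC_X-2XH_u-2(1+X)H . \tag{3.4}
$$

These two coefficients are related. Differentiating (2.5) gives $\mathcal DC_X=B_{uX}+C-C_u$. Together with (2.18) this gives

$$
\mathcal DA_t=-B_u-2X(B_{uX}+C-C_u)-X(C_u-2B_{uX})-(1+X)(C-2B_X).
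$$

Substituting $B_u=(1-X)C+XC_u$ reduces the right side to $(1+X)A_s$. Since $A_t=O(T)$,

$$
A_t(T)=(1+X)\int_0^1dy\,y^{-X}A_s(y^XT). \tag{3.5}
$$

The quadratic action and the sound speed are

$$
S_2=\frac{\tau_p}2\int d^{p+1}x\,e^{-\Phi}\big[A_t\dot\pi^2-A_s(\partial_i\pi)^2\big],\qquad c_s^2=\frac{A_s}{A_t}. \tag{3.6}
$$

We claim that $A_s/T^2$ is positive and strictly decreasing in $T$. By (2.7), $-B_u/T^\sigma$ is positive and decreasing. By (2.6) the same holds for $-C/T^\sigma$, and hence for $-C/T^2$.

To treat $B_X$, define for $j=1,2$

$$
m_j(w)=\int_0^\infty ds\,s^{jX}(\kappa-\ln s)\,e^{-s-ws^X},\qquad f_j(s)=\int_0^sdr\,r^{jX}(\kappa-\ln r)\,e^{-r}.
$$

Then $B_X=wm_1$ and $m_1'=-m_2$. An integration by parts gives

$$
m_j=wX\int_0^\infty ds\,s^{X-1}f_j(s)\,e^{-ws^X}. \tag{3.7}
$$

The function $f_j$ rises from zero until $s=e^\kappa$ and then falls to $\Gamma(1+jX)\,[\kappa-\psi(1+jX)]$. It is therefore positive for all $s>0$ whenever this limit is non-negative.

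For $j=1$ the limit is $\Gamma(1+X)\ln\sigma\ge0$. Hence $B_X>0$, and (3.7) shows that $B_X/w^2$ decreases with $w$. This settles $\sigma=1$, where $w\propto T$.

For $\sigma=2$, the duplication formula gives

$$
\kappa-\psi(1+2X)=\tfrac12\big[\psi(1+X)-\psi(\tfrac12+X)\big]>0 .
$$

So $m_2>0$, and $B_X/w=m_1$ decreases. Since now $w\propto T^2$, the claim follows in this case too.

The claim implies $A_s(y^XT)>y^{2X}A_s(T)>0$ for $0<y<1$. Inserting this in (3.5) gives

$$
A_t>(1+X)\,A_s\int_0^1dy\,y^X=A_s>0 .
$$

**Result 2.** *On every rolling profile and at every time, the fluctuations of (1.2) have a positive kinetic term and $0<c_s^2<1$.*

For comparison, the worldsheet mass-shell condition for $\delta T=T\pi$ is $\ddot\pi+(\beta+1/\beta)\dot\pi-\Delta\pi=0$. It differs from (3.3) only in the coefficient of $\ddot\pi$, which is subleading for slow modulations of the profile.

## 4. Other forms of the D-brane effective action

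We now ask whether first derivatives could have been enough. The most general covariant first-derivative action for one scalar is

$$
S=-\tau_p\int d^{p+1}x\sqrt{-g}\,e^{-\Phi}F(\phi,\Phi,\mathcal X,\mathcal Y,\mathcal W), \tag{4.1}
$$

with $\mathcal X=-(\partial\phi)^2$, $\mathcal Y=\partial\phi\cdot\partial\Phi$ and $\mathcal W=(\partial\Phi)^2$. This class contains (1.1) and the proposals of [8, 9]. Its stress tensor is

$$
T_{\mu\nu}=-\tau_pe^{-\Phi}\big(Fg_{\mu\nu}+2F_{\mathcal X}\partial_\mu\phi\,\partial_\nu\phi-2F_{\mathcal Y}\partial_{(\mu}\phi\,\partial_{\nu)}\Phi-2F_{\mathcal W}\partial_\mu\Phi\,\partial_\nu\Phi\big). \tag{4.2}
$$

Take $p\ge2$ and fix one background with $V^2>0$. We do not assume that $\phi$ is the worldsheet tachyon. We say that $F$ *matches the CFT* if there is a smooth family $\phi=\phi(u,X)$, with $u$ evaluated on the rolling profiles, on which $F$ is smooth and (4.2) equals (2.3). We ask this only for $X$ in some open interval and for $u$ above some fixed value.

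Since $k$ and $V$ are independent and $p\geq2$, the tensors $\eta_{\mu\nu}$, $k_\mu k_\nu$, $k_{(\mu}V_{\nu)}$ and $V_\mu V_\nu$ are independent. A match therefore means

$$
F=B,\qquad 2\mathcal XF_{\mathcal X}=XC,\qquad F_{\mathcal Y}=F_{\mathcal W}=0,\qquad\text{where }\ \mathcal X=X\phi_u^2 . \tag{4.3}
$$

Because $C\ne0$, we have $\phi_u\neq0$. Also $F_\Phi=0$, because $\Phi$ depends on $\vec x$ and $B$ does not.

Define

$$
\xi=\frac{\phi_X}{\phi_u},\qquad \delta=\partial_X-\xi\,\partial_u ,
$$

so that $\delta$ differentiates along the family at fixed $\phi$. One finds $\delta\ln\phi_u=\xi_u$, and hence $\delta\ln\mathcal X=1/X+2\xi_u$. Applying $\delta$ to $F=B$ gives $\delta B=F_{\mathcal X}\,\delta\mathcal X$, that is,

$$
B_X-\xi B_u=\tfrac12C+XC\xi_u\qquad\Longleftrightarrow\qquad\mathcal D(C\xi)=B_X-\tfrac12C . \tag{4.4}
$$

By (2.12), every matching action has $\xi=-u/2X+O(1)$ at late times.

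Suppose first that $\phi$ is a function of the exponential profile, with arbitrary normalization, so that $\phi=f(u+\nu(X))$. Then $\xi=\nu'(X)$ does not depend on $u$, which contradicts this growth. No such action matches the CFT.

Suppose next that $\phi(u,X)$ is arbitrary, but that $F$ does not depend on $\mathcal Y$ or $\mathcal W$. The sound speed is then $c_s^2=F_{\mathcal X}/(F_{\mathcal X}+2\mathcal XF_{\mathcal{XX}})$ [14]. By (4.3) we have $E=F-2\mathcal XF_{\mathcal X}$. Differentiating at fixed $\phi$ and $\Phi$ gives

$$
\delta B=F_{\mathcal X}\,\delta\mathcal X,\qquad \delta E=-(F_{\mathcal X}+2\mathcal XF_{\mathcal{XX}})\,\delta\mathcal X . \tag{4.5}
$$

On the other hand, (2.9), (2.11) and (2.12) give

$$
\delta\ln B=\frac{\sigma u}{2X^2}+o(u),\qquad \delta\ln E=\frac{(1+X)\,u}{2X^2}+o(u).
$$

Both are positive at late times, so $\delta\mathcal X\ne0$ and

$$
c_s^2=-\frac{\delta B}{\delta E}=-\frac{\sigma}{1+\beta^2}\,\frac BE\,\big(1+o(1)\big)<0 . \tag{4.6}
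$$

The linearized field equation is thus elliptic. The DBI action (1.1) has $c_s^2=1-\mathcal X>0$, so it cannot match the CFT for any potential.

Finally, we drop both restrictions. Take $\xi=-H/C$, which solves (4.4). This function is smooth, bounded as $u\to-\infty$, and of linear growth as $u\to\infty$, locally uniformly in $X$. The curves $du/dX=-\xi$ therefore extend to all $X>0$.

Let $\phi(u,X)$ be the value of $u$ at which the curve through $(u,X)$ reaches $X=1$. Then $\phi_u>0$, $\phi_X=\xi\phi_u$, and $(\phi,X)$ are global coordinates. Express $B$, $C$ and $\phi_u$ in these coordinates and put

$$
\hat F(\phi,\mathcal X,X)=B+\frac C2\Big(\frac{\mathcal X}{\phi_u^2}-X\Big). \tag{4.7}
$$

At $\mathcal X=X\phi_u^2$ we have $\hat F=B$ and $2\mathcal X\hat F_{\mathcal X}=XC$. There we also have $\hat F_X=\delta B-\frac C2(1+2X\xi_u)=0$, by (4.4).

Now define $F$ by replacing $X$ in (4.7) with the solution of

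$$
\sqrt X-\frac1{\sqrt X}=-\frac{\mathcal Y}{\sqrt{\mathcal X}} .
$$

On our family the right side equals $V_0$, so this returns the correct $X$. Because $\hat F_X=0$ there, the replacement does not change any first derivative. Hence (4.3) holds for all $u$ and $X$, and $J=\tau_pe^{-\Phi}B$.

The field equation is $F_\phi=\mathcal D(C/\phi_u)$. It is satisfied, since both sides equal $B_u/\phi_u-XC\phi_{uu}/\phi_u^2$.

**Result 3.** *Let $p\ge2$ and $V^2>0$.*

*(a) No action (4.1) matches the CFT if $\phi$ is a function of the exponential profile.*

*(b) An action (4.1) without dilaton-gradient couplings that matches the CFT has the negative $c_s^2$ of (4.6) at late times.*

*(c) There is an action (4.1) with gradient couplings whose solutions $\phi(u,X)$ have the exact sources (2.3) at all times.*

Part (a) shows that the mismatch found in [9] cannot be removed by a better choice of first-derivative terms. Part (c) shows that the suggestion of [6] can be realized, at the price of a tachyon variable that is not the exponential. We have not examined the stability of the action in (c).

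## 5. Conclusion

The disagreement between the effective action and the CFT found in [6] is removed by adding one Galileon term to the disk partition function. The resulting action has the correct marginal solutions for either sign of $V_0$. It reproduces their sources from the static brane to the tachyon dust, and it has no ghost, gradient instability or superluminal mode on them. It needs no coupling to the dilaton gradient.

The obstruction to first-derivative actions appears already at late times, where the DBI action is usually trusted. It is present for an arbitrarily small spacelike dilaton gradient.

These results have a definite scope. The action is fixed by CFT data, as in [4], and is not derived from string field theory. For the superstring these data rest on the same continuation from Liouville theory that was used in [5]. Terms that vanish to second order on the rolling profiles are left undetermined, so the sound speed in section 3 is a property of (1.2) and not a prediction of string theory. Like the bosonic action of [4], (1.2) is not analytic at $T=0$. We have also not considered curvature couplings, which can change the local sources by improvement terms.

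The main open problem is to extend the action to profiles that contain both $e^{\beta t}$ and $e^{-t/\beta}$. Even for a constant dilaton, (1.1) does not give the exact stress tensor of such solutions [4]. It would also be useful to include the worldvolume gauge field, which was studied for the DBI action in [7].
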